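\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The twisted Droms theorem for restricted Lie algebras]{A short proof of the twisted Droms theorem for restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumer determined the twisted right-angled Artin restricted Lie algebras of characteristic two whose standard subalgebras are all of the same kind, and found that the answer over $\F_2$ differs from the answer over every other field. We give a short, self-contained proof of this theorem, including its cohomological form, that treats all ground fields at once. The main step is a direct proof of a Kurosh-type decomposition, obtained by identifying two induced modules.
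\end{abstract}

\maketitle

\section{Introduction}

Graded restricted Lie algebras appear as linearizations of pro-$p$ groups, and questions about subgroups then turn into questions about \emph{standard} subalgebras, those generated in degree one. Galois theory suggests asking when all standard subalgebras are quadratic, or even Koszul. An algebra is called \emph{weakly Bloch-Kato} in the first case and \emph{Bloch-Kato} in the second. The corresponding property of the cohomology ring is universal Koszulity \cite{conca,MPPT}.

Graphs supply natural test cases. By a theorem of Droms \cite{droms}, a right-angled Artin group has only right-angled Artin groups as finitely generated subgroups exactly when its graph has no induced square $C_4$ and no induced path $P_4$ on four vertices. Blumer, Foniqi and Quadrelli \cite{BFQ} proved a version for twisted right-angled Artin groups, where directed edges encode Klein bottle relations. The graphs that occur are the \emph{Droms mixed graphs} (see \S\ref{sec:graphs}).

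Over a field $k$ of characteristic two, Blumer \cite{B} attached to a mixed graph $\Gamma$ a restricted Lie algebra $\mf a(\Gamma)$, called a T-RAAG. It has one generator for each vertex, a relation $[u,v]=0$ for each plain edge, and a relation $[u,v]=u^{[2]}$ for each directed edge $u\to v$. Its connection with the Zassenhaus filtration of the group has since been established by Leoni, Mart\'inez-P\'erez and Weigel \cite{LMW}. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Blumer]\label{thm:main}
Let $k$ be a field of characteristic two and $\Gamma$ a mixed graph. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is a Droms mixed graph and, if $k\neq\F_2$, directed edges lying in the same connected component have the same origin.
\item Every standard subalgebra of $\mf a(\Gamma)$ is a T-RAAG.
\item $\mf a(\Gamma)$ is weakly Bloch-Kato.
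\item $\mf a(\Gamma)$ is Bloch-Kato.
\item $H^\bullet(\mf a(\Gamma))$ is universally Koszul.
\end{enumerate}
\end{thm}

The triangle with directed edges $u\to v$, $w\to v$ and a plain edge $\{u,w\}$ is a Droms mixed graph with two origins. So the theorem contains the main result of \cite{B}:

\begin{cor}\label{cor:main}
Each of the conditions \textup{(2)--(5)} forces $\Gamma$ to be a Droms mixed graph. They hold for all Droms mixed graphs if and only if $k=\F_2$.
\end{cor}

Together, these statements are Theorems 1.2 and 1.3 of \cite{B} and the T-RAAG case of its Theorem 1.5.

To our knowledge, the only earlier proof is the one in \cite{B}. There, Koszulity comes from Fr\"oberg's theorem, the embedding theorem for HNN-extensions, and the associated exact sequence of \cite{KM}. Free products are handled by a restricted version of the Kurosh theorem of \cite{Bkur}, which concerns Bloch-Kato factors and is proved through cohomology, using a theorem of \cite{MPPT} on direct sums of universally Koszul algebras. The fields $k\neq\F_2$ need a second induction, a change of defining graph, and the untwisted Droms theorem for Lie algebras.

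None of these ingredients is needed here. We prove the Kurosh decomposition for arbitrary standard factors directly from the Poincar\'e--Birkhoff--Witt theorem (Lemma \ref{lem:kurosh}). A computation on three vertices yields all the restrictions on directed edges, including the one involving the field (Proposition \ref{prop:nec}). One induction then gives (2) and (4) over every field (Proposition \ref{prop:suff}). We keep Droms' scheme of induction over disjoint unions and cones and, from \cite{B}, the lifting of generators along a cone and the test elements for non-quadraticity. The only results quoted without proof are the three textbook facts in \S\ref{sec:prelim}.

\section{Restricted Lie algebras in characteristic two}

Throughout, $k$ is a field of characteristic two.

\subsection{Conventions}\label{sec:prelim}
Restricted Lie algebras are positively graded, subalgebras are restricted, and homomorphisms preserve degrees. We regard $\mf g$ as a subspace of its restricted envelope $u(\mf g)$ and write $x^2$ for $x^{[2]}$. Thus
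\[(x+y)^2=x^2+[x,y]+y^2,\qquad [x^2,y]=[x,[x,y]].\]
We call $\mf g$ \textbf{standard} if it is generated by $\mf g_1$ and $\dim\mf g_1<\infty$, and \textbf{quadratic} if, moreover, it is defined by relations of degree two. The subalgebra generated by $W\subseteq\mf g_1$ is $\gen W$, and $\mf f(W)$ is the free restricted Lie algebra on a vector space $W$. Free products are denoted by $\amalg$. By its universal property, $u$ preserves presentations and free products.

Put $H^\bullet(\mf g)=\Ext^\bullet_{u(\mf g)}(k,k)$. This is a commutative ring with a second, internal, grading. A graded free resolution is \textbf{linear} if its $i$th term is generated in degree $i$. Both $\mf g$ and $u(\mf g)$ are called \textbf{Koszul} if $k$ has a linear resolution over $u(\mf g)$, that is, if each $H^i(\mf g)$ lies in internal degree $i$. A commutative connected graded algebra $H$ is \textbf{universally Koszul} if it is generated in degree one and $H/I$ has a linear resolution over $H$ for every ideal $I$ generated in degree one.

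We use the following facts.

\smallskip
\noindent\textbf{Poincar\'e--Birkhoff--Witt (PBW)} \cite[Ch.~V, \S7]{jac}. Let $\mf h$ be a subalgebra of $\mf g$, and $(e_i)$ an ordered basis of a vector space complement. Then $u(\mf h)\subseteq u(\mf g)$, and the products $e_{i_1}\cdots e_{i_r}$ with $r\geq0$ and $i_1<\dots<i_r$ form a basis of $u(\mf g)$ as a right $u(\mf h)$-module.

\smallskip
\noindent\textbf{Hochschild--Serre} \cite[Ch.~XVI, \S6]{CE}. A homogeneous restricted ideal $\mf n$ of $\mf g$ gives a spectral sequence $H^p(\mf g/\mf n,H^q(\mf n))\Rightarrow H^{p+q}(\mf g)$ that respects internal degrees.

\smallskip
\noindent\textbf{The Koszul resolution} \cite[Ch.~2, \S\S1--3]{PP}. A Koszul algebra has the form $A=T(U)/(R)$ with $R\subseteq U\otimes U$. Its cohomology is $A^!=T(U^*)/(R^\perp)$, which is again Koszul. With
\[K_n=(A^!_n)^*=\bigcap_{i+j=n-2}U^{\otimes i}\otimes R\otimes U^{\otimes j}\qquad(K_0=k,\ K_1=U),\]
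the complex $A\otimes K_\bullet$, whose differential moves the first tensor factor of $K_n$ into $A$, is a resolution of $k$. The mirror statement holds for right modules.

\smallskip
In particular, a Koszul $\mf g$ is quadratic. Indeed, let $\mf q\to\mf g$ be the cover defined by the degree-two relations of $\mf g$. By PBW, the map of quadratic algebras $u(\mf q)\to u(\mf g)$ is bijective in degrees $\leq2$, so it is an isomorphism.

\subsection{Free products}

\begin{lem}\label{lem:kurosh}
Let $\mf g=\mf g'\amalg\mf g''$ with $\mf g',\mf g''$ standard, and let $W\subseteq\mf g_1$ be a subspace. Write $W=W'\oplus W''\oplus F$, where $W'=W\cap\mf g'_1$ and $W''=W\cap\mf g''_1$. Then the natural surjection
\[\mf p:=\gen{W'}\amalg\gen{W''}\amalg\mf f(F)\longrightarrow\gen W\]
is an isomorphism.
\end{lem}

\begin{proof}
Put $P=u(\mf p)$. We construct a $u(\mf g)$-module that contains the left regular module of $P$.

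Choose a basis $t_j=x_j+y_j$ of $F$, with $x_j\in\mf g'_1$ and $y_j\in\mf g''_1$. If $\sum c_jx_j\in W'$, then $\sum c_jy_j\in W''$, so $\sum c_jt_j\in W'\oplus W''$ and all $c_j$ vanish. Hence the $x_j$ are independent modulo $\gen{W'}$, and likewise the $y_j$ modulo $\gen{W''}$. By PBW there are vector space decompositions
\begin{align*}
M'&:=u(\mf g')\otimes_{u(\gen{W'})}P=(1\otimes P)\oplus\bigoplus_j(x_j\otimes P)\oplus C',\\
M''&:=u(\mf g'')\otimes_{u(\gen{W''})}P=(1\otimes P)\oplus\bigoplus_j(y_j\otimes P)\oplus C'',
\end{align*}
in which every summand other than $C'$ and $C''$ is a copy of $P$. Add a trivial module of countably infinite dimension to each of $M'$ and $M''$, so that $C'$ and $C''$ have the same dimension. There is then a linear isomorphism $M'\to M''$ taking $C'$ onto $C''$ and such that
\[1\otimes p\longmapsto1\otimes p,\qquad x_j\otimes p\longmapsto 1\otimes t_jp-y_j\otimes p\qquad(p\in P).\]

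Use it to transport the action of $\mf g'$ to $M''$. Now both free factors act on $M''$, which is therefore a $u(\mf g)$-module. By construction,
\[w\cdot(1\otimes p)=1\otimes wp\quad(w\in W'\cup W''),\qquad(x_j+y_j)\cdot(1\otimes p)=1\otimes t_jp.\]
So $P$, acting through $P\to u(\mf g)$, acts on $1\otimes P$ by left multiplication. This action is faithful, and hence $P\to u(\mf g)$ is injective.
\end{proof}

\begin{rem}
For ordinary Lie algebras with Bloch-Kato factors, this is the Kurosh theorem of \cite{Bkur}. Kukin \cite{kukin} describes arbitrary subalgebras of free products of restricted Lie algebras by generators and relations. Letting two factors act on one space is a classical device in group theory, as in Neumann's permutational products \cite{neumann}.
\end{rem}

The next lemma is well known; see \cite[Ch.~3, \S1]{PP}.

\begin{lem}\label{lem:freekos}
If $\mf g'$ and $\mf g''$ are Koszul, so is $\mf g'\amalg\mf g''$.
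\end{lem}

\begin{proof}
Let $A'$, $A''$ and $A$ be the three envelopes. The alternating words in homogeneous bases of the augmentation ideals $A'_+$ and $A''_+$ form a basis of $A$. Sorting them by their last letter shows that $A$ is a free right module over $A'$ and over $A''$, and that $A_+=(A\otimes_{A'}A'_+)\oplus(A\otimes_{A''}A''_+)$. By assumption, $A'_+$ and $A''_+$ have free resolutions with $i$th term generated in degree $i+1$. Inducing them gives such a resolution of $A_+$.
\end{proof}

\subsection{Universal Koszulity}
The following criterion is due to Blumer (\cite[Thm.~A]{Bkur}, \cite[Thm.~2.2]{B}). It is needed only for condition (5). We include a proof by the usual duality of Koszul complexes (cf.\ \cite[Ch.~2, \S5]{PP}).

\begin{lem}\label{lem:uk}
A standard restricted Lie algebra $\mf g$ is Bloch-Kato if and only if $H=H^\bullet(\mf g)$ is universally Koszul.
\end{lem}

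\begin{proof}
Either condition makes $A=u(\mf g)$ Koszul; for the second, note that $H^1$ lies in internal degree one and generates $H$. So we may write $A=T(U)/(R)$ and $H=A^!$. The ideals of $H$ generated in degree one are the ideals $I=(W^\perp)$, for subspaces $W\subseteq U$. Fix $W$, and put
\[B=u(\gen W),\qquad L_n=K_n\cap W^{\otimes n}=\big((H/I)_n\big)^*.\]

The subcomplex $B\otimes L_\bullet$ of $A\otimes K_\bullet$ has zeroth homology $k$. If its higher homology vanishes, it is a linear resolution, and $B$ is Koszul. Conversely, if $B$ is Koszul, then its relation space is $R\cap W^{\otimes2}$, and this complex is its Koszul resolution. Since $A$ is free over $B$, we conclude that $B$ is Koszul if and only if $A\otimes L_\bullet=A\otimes_B(B\otimes L_\bullet)$ has no higher homology.

The graded dual of $A\otimes L_\bullet$ has terms $A_i^*\otimes(H/I)_n$, and its differential moves the last tensor factor of $A_i^*\subseteq(U^*)^{\otimes i}$ into $H/I$. This is the Koszul resolution $A_\bullet^*\otimes H$ of the right $H$-module $k$, tensored over $H$ with $H/I$. The homology at $A_i\otimes L_n$ is therefore dual to $\Tor_i^H(k,H/I)_{i+n}$. It vanishes for all $i\geq0$ and $n>0$ exactly when the minimal resolution of $H/I$ is linear.
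\end{proof}

\section{Mixed graphs}\label{sec:graphs}

A \textbf{mixed graph} $\Gamma$ is a finite simple graph, with vertex set $V$, in which some edges carry a direction; the others are \textbf{plain}. We allow $V=\emptyset$. We write $u\to v$ for a directed edge with \textbf{origin} $u$ and \textbf{terminus} $v$. Adjacency and connectedness refer to the underlying simple graph. A vertex is \textbf{central} if all other vertices are its neighbours.

One calls $\Gamma$ \textbf{special} if each edge containing a terminus is directed towards it. A \textbf{Droms mixed graph} is a special mixed graph that has no induced subgraph $u\to v\leftarrow w$ (with $u,w$ non-adjacent), and whose underlying graph has no induced $C_4$ or $P_4$. We shall work with a local form of condition (1).

\begin{defin}
A mixed graph is \textbf{admissible} over $k$ if:
\begin{itemize}
\item[(A)] its underlying graph has no induced $C_4$ or $P_4$;
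\item[(B)] whenever $u\to v$ and $w\neq u$ is a neighbour of $v$, then $w\to v$, the vertices $u$ and $w$ are adjacent, and $k=\F_2$.
\end{itemize}
\end{defin}

Admissibility passes to induced subgraphs. Without the clause ``$k=\F_2$'', conditions (A) and (B) restate the definition of a Droms mixed graph. For simple graphs, part (a) of the next lemma goes back to Wolk \cite{wolk}.

\begin{lem}\label{lem:graph}
\textup{(a)} A non-empty connected admissible graph has a central vertex that is not a terminus.

\textup{(b)} A mixed graph is admissible if and only if it satisfies condition \textup{(1)} of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
(a) Let $z$ have maximal degree. If $z$ is not central, some neighbour $b$ of $z$ has a neighbour $c\neq z$ that is not adjacent to $z$. As $\deg z\geq\deg b$, some neighbour $a\neq b$ of $z$ is not adjacent to $b$. Then $a,z,b,c$ contradict (A). So $z$ is central. If there is an edge $u\to z$, then $u$ is central by (B), and it is not a terminus because the graph is special.

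(b) For $k=\F_2$ there is nothing to prove. For $k\neq\F_2$, condition (B) says that each terminus has only one neighbour. This holds under (1), since all neighbours of a terminus are origins. Conversely, if the graph is admissible, the vertex given by (a) in a component is the only neighbour of each terminus there, so it is the common origin.
\end{proof}

A \textbf{signature} of $\Gamma$ is a map $\theta\colon V\to\{0,1\}\subseteq k$ such that, for adjacent vertices $x$ and $y$, one has $x\to y$ if and only if $\theta(y)=1$. Thus $\theta$ vanishes on at least one end of each edge, and is unconstrained on isolated vertices. A special graph has a signature, namely the indicator function of its termini, and signatures restrict to induced subgraphs.

The \textbf{cone} $\nabla\Gamma$ over a graph with signature $\theta$ is obtained by joining a new vertex $z$ to all of $V$, setting $\theta(z)=0$, and directing the new edges so that $\theta$ is still a signature.

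\section{T-RAAG Lie algebras}

The \textbf{T-RAAG} of a mixed graph $\Gamma$ is the quadratic restricted Lie algebra
\[\mf a(\Gamma)=\big\langle V\ \big|\ [u,v]=0\text{ for plain edges }\{u,v\},\ \ [u,v]=u^2\text{ for }u\to v\big\rangle.\]
Each relation eliminates one bracket, so $\mf a(\Gamma)_2$ has the basis
\begin{equation}\label{eq:basis}
v^2\quad(v\in V),\qquad[u,v]\quad(\{u,v\}\text{ a pair of non-adjacent vertices}).
\end{equation}
If $[u,v]\in ku^2$, then $[u^2,v]=[u,[u,v]]=0$, and hence also $[v^2,u]=[v,[v,u]]=0$. Therefore
\begin{equation}\label{eq:sq}
[v^2,w]=0\qquad\text{for all adjacent vertices }v,w.
\end{equation}

If $\Gamma$ has a signature $\theta$, we extend it to a linear form on $\mf a(\Gamma)_1$. The defining relations then read
\begin{equation}\label{eq:rel}
[x,y]=\theta(y)x^2\qquad\text{for adjacent vertices $x,y$ with }\theta(x)=0.
\end{equation}
In particular, by linearity, the tip $z$ of the cone satisfies
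\begin{equation}\label{eq:tip}
[z,y]=\theta(y)z^2\qquad\text{for all }y\in\mf a(\nabla\Gamma)_1.
\end{equation}

\begin{lem}\label{lem:cone}
Let $\Gamma$ be a mixed graph with a signature. Then $\mf a(\nabla\Gamma)=\gen z\rtimes\mf a(\Gamma)$, where the restricted ideal $\gen z$ has basis $z,z^2,z^4,\dots$. If $\mf a(\Gamma)$ is Koszul, so is $\mf a(\nabla\Gamma)$.
\end{lem}

\begin{proof}
By \eqref{eq:sq} the element $z^2$ is central, so by \eqref{eq:tip} the span $\gen z$ of the $z^{2^n}$ is a restricted ideal. The presentations show that the quotient is $\mf a(\Gamma)$, and that the inclusion of vertices gives a section.

To see that $z^{2^n}\neq0$, consider the operator $\partial\colon s^n\mapsto ns^{n+1}$ on $k[s]$. It satisfies $\partial^2=0$ and $[s,\partial]=s^2$. Hence $z\mapsto s$ and $v\mapsto\theta(v)\partial$, for $v\in V$, define a representation of $\mf a(\nabla\Gamma)$ in which $z$ is not nilpotent.

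Thus $u(\gen z)=k[z]$. So $H^q(\gen z)$ vanishes for $q>1$, and for $q=0,1$ it is the trivial module $k$ in internal degree $q$. If $\mf a(\Gamma)$ is Koszul, then $H^p(\mf a(\Gamma),H^q(\gen z))$ lies in internal degree $p+q$, and the Hochschild--Serre spectral sequence gives the last claim.
\end{proof}

\section{Subalgebras of T-RAAGs}

\subsection{Obstructions}

\begin{prop}\label{prop:nec}
If $\mf a(\Gamma)$ is weakly Bloch-Kato, then $\Gamma$ is admissible.
\end{prop}

\begin{proof}
We read off linear independence from the basis \eqref{eq:basis}. For elements $x,y$ of degree one,
\begin{equation}\label{eq:test}
[x^2,y]=0\quad\Longrightarrow\quad x^2,\ [x,y],\ y^2\text{ are linearly dependent}.
\end{equation}
Otherwise the quadratic algebra $\gen{x,y}$ would be free on $x,y$, and then $[x^2,y]\neq0$.

\emph{Condition} (B). Let $u\to v$, and let $w\neq u$ be a neighbour of $v$. Put $\varepsilon=1$ if $w\to v$, and $\varepsilon=0$ otherwise. For $\alpha\in k^\times$, the element $y=u+\alpha w$ commutes with $v^2$ by \eqref{eq:sq}. By \eqref{eq:test}, the elements
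\[[v,y]\equiv u^2+\varepsilon\alpha w^2\qquad\text{and}\qquad y^2=u^2+\alpha[u,w]+\alpha^2w^2\]
are dependent modulo $kv^2$. So $u$ and $w$ are adjacent. Write $[u,w]=pu^2+qw^2$, where $p,q\in\{0,1\}$ and $pq=0$. The determinant of the two elements with respect to $u^2,w^2$ vanishes, and dividing it by $\alpha$ gives
\begin{equation}\label{eq:det}
\alpha+q=\varepsilon(1+\alpha p)\qquad\text{for all }\alpha\in k^\times.
\end{equation}

Suppose that $q=1$. Then $p=0$, and $\alpha=1$ gives $\varepsilon=0$, so $[v,w]\in kv^2$. The elements
\[(u+v)^2=v^2,\qquad(u+w)^2=u^2,\qquad[u+v,u+w]=w^2+u^2+[v,w]\]
are then independent, although $[v^2,u+w]=0$. This contradicts \eqref{eq:test}.

So $q=0$, and $\alpha=1$ gives $\varepsilon=1$ and $p=0$. Thus $w\to v$, and \eqref{eq:det} says that every $\alpha\in k^\times$ equals $1$, that is, $k=\F_2$.

\emph{Condition} (A). An induced $C_4$ or $P_4$ gives a path $a,b,c,d$ in which neither $a,c$ nor $b,d$ are adjacent. By (B), the neighbours of a terminus are pairwise adjacent, so neither $b$ nor $c$ is a terminus. Hence
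\[[b,c]=0,\qquad[a,b]\in kb^2,\qquad[c,d]\in kc^2.\]
Put $x=a+d$. Modulo $b^2$ and $c^2$ we have $[x,b]\equiv[d,b]$ and $[x,c]\equiv[a,c]$, while $x^2$ is a non-zero combination of basis elements involving only $a$ and $d$. So $b^2,c^2,x^2,[x,b],[x,c]$ are independent. Being quadratic, $\gen{x,b,c}$ is then defined by the single relation $[b,c]=0$, and its envelope is $k[x]\amalg k[b,c]$. In that algebra $[b,[c,x]]=bcx+bxc+cxb+xbc\neq0$. But in $\mf a(\Gamma)$,
\[[b,[c,x]]=[c,[b,a]]+[b,[c,d]]=0,\]
a contradiction.
\end{proof}

\begin{rem}
The elements $u+\alpha w$ and $a+d$ come from \cite[\S5]{B}. The additional pair $u+v,u+w$ is needed for the oriented triangle $u\to v\to w\to u$. There $(u+v+w)^2=0$, so the pair $u+w,v$ used in \cite[Prop.~5.1]{B} does satisfy a quadratic relation.
\end{rem}

\subsection{Admissible graphs}

\begin{prop}\label{prop:suff}
Let $\Gamma$ be admissible with signature $\theta$, and let $W\subseteq\mf a(\Gamma)_1$ be a subspace. Then $\gen W$ is Koszul. Moreover, some basis $X$ of $W$ is the vertex set of a mixed graph $\Lambda$ with signature $\theta|_X$, such that the inclusion of $X$ induces an isomorphism $\mf a(\Lambda)\simeq\gen W$.
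\end{prop}

\begin{proof}
We use induction on $|V|$. For $|V|\leq1$, the algebra $\gen W$ is zero or free on the single vertex, and the claim is clear. Let $|V|\geq2$.

If $\Gamma=\Gamma'\sqcup\Gamma''$ with both parts non-empty, then $\mf a(\Gamma)=\mf a(\Gamma')\amalg\mf a(\Gamma'')$, and Lemma \ref{lem:kurosh} gives $\gen W=\gen{W'}\amalg\gen{W''}\amalg\mf f(F)$. This is Koszul by induction and Lemma \ref{lem:freekos}. For $\Lambda$, take the disjoint union of the graphs for $W'$ and $W''$, and add a basis of $F$ as isolated vertices, rescaled so that $\theta$ takes values in $\{0,1\}$.

If $\Gamma$ is connected, Lemma \ref{lem:graph}(a) provides a central vertex $z$ with $\theta(z)=0$. So $\Gamma=\nabla\Gamma'$, and $\mf a(\Gamma)=\gen z\rtimes\mf a(\Gamma')$ by Lemma \ref{lem:cone}. Let $\pi$ be the projection onto $\mf a(\Gamma')$. By induction, $\gen{\pi(W)}=\mf a(\Lambda')$ is Koszul, where $\Lambda'$ is a graph on a basis $X'$ of $\pi(W)$, with signature $\theta|_{X'}$.

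\emph{Case $z\in W$.} Here $X'\cup\{z\}$ is a basis of $W$. By \eqref{eq:tip}, its inclusion defines a homomorphism
\[\mf a(\nabla\Lambda')=\gen z\rtimes\mf a(\Lambda')\longrightarrow\gen z\rtimes\mf a(\Gamma')\]
with image $\gen W$. It respects the two summands and is injective on each. So $\Lambda=\nabla\Lambda'$ is as required, and $\gen W$ is Koszul by Lemma \ref{lem:cone}.

\emph{Case $z\notin W$.} Each $x\in X'$ has a unique lift $\tilde x=x+\alpha_xz\in W$. The lifts form a basis of $W$, and $\theta(\tilde x)=\theta(x)$. If $x,y$ are adjacent in $\Lambda'$ and $\theta(x)=0$, then \eqref{eq:rel} and \eqref{eq:tip} give
\[[\tilde x,\tilde y]+\theta(y)\tilde x^2=\theta(y)(\alpha_x+\alpha_x^2)z^2.\]
We claim that this vanishes. For $k=\F_2$ we have $\alpha_x=\alpha_x^2$. For $k\neq\F_2$, the graph $\Gamma'$ has no directed edge, because its terminus would have $z$ as a second neighbour, against (B). In the basis \eqref{eq:basis} of $\mf a(\Gamma')_2$, the bracket $[x,y]$ then involves no square of a vertex, whereas $x^2$ does. So the relation $[x,y]=\theta(y)x^2$ forces $\theta(y)=0$, proving the claim.

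Thus $x\mapsto\tilde x$ defines a surjection $\mf a(\Lambda')\to\gen W$. It has $\pi$ as a left inverse, so it is an isomorphism. Hence $\gen W$ is Koszul, and we take for $\Lambda$ the copy of $\Lambda'$ on the lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:graph}(b), condition (1) means that $\Gamma$ is admissible. It implies (2) and (4) by Proposition \ref{prop:suff}. Each of these implies (3), since T-RAAGs and Koszul algebras are quadratic, and (3) implies (1) by Proposition \ref{prop:nec}. Finally, (4) and (5) are equivalent by Lemma \ref{lem:uk}.
\end{proof}

\end{document}
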